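\documentclass[10pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}

\begin{document}

\title[Ratio limits on amenable Lie groups]{Failure of the ratio limit theorem for
random walks on an amenable Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equidistribution problem for random walks on connected unimodular amenable
Lie groups. For discrete amenable groups, a ratio limit theorem is due to Avez and to
Dougall and Sharp. We show that it has no analogue for walks on dense subgroups. On a
six-dimensional solvable group, the ratio limit of a symmetric finitely supported walk
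need not be Haar measure, and it need not exist. We also show that the theorem does hold
for all spread-out walks.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group and let $\mu$ be a probability measure on $G$. We call
$\mu$ \emph{non-degenerate} if its support generates a dense subsemigroup, and
\emph{spread out} if some convolution power $\mu^{*n}$ is not singular with respect to
Haar measure. Write $C_c^+(G)$ for the set of non-zero, non-negative continuous functions
of compact support. The walk satisfies a \emph{ratio limit theorem} if
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{\mu^{*n}(f_1)}{\mu^{*n}(f_2)}
\end{equation}
exists for all $f_1,f_2\in C_c^+(G)$. It \emph{equidistributes} if the limit is always
the ratio of the Haar integrals.

The problem of equidistribution for dense subgroups goes back to Arnold and Krylov
\cite{AK} and Kazhdan \cite{Kazhdan}; see Section 2 of Breuillard's survey
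\cite{Breuillard}. Its natural setting is a unimodular amenable group. (On the affine
group of the line the limit is not Haar measure \cite{LPP}.) We consider the following
form of it: \emph{does every symmetric non-degenerate walk with $\mu(\{e\})>0$ on a
connected unimodular amenable Lie group equidistribute?}

The answer is known to be positive for compact groups \cite{KI} and abelian groups
\cite{Stone}. For nilpotent groups, there is Le Page's ratio limit theorem
\cite{LePage}, and under moment conditions there are the local limit theorems of Hough
\cite{Hough} and B\'enard--Breuillard \cite{BB}. For isometries acting on Euclidean
space, see Kazhdan \cite{Kazhdan}, Guivarc'h \cite{G76}, Varj\'u \cite{Varju} and
Drogin--Hern\'andez \cite{DH}. All of these groups have polynomial growth. The results
we know for connected groups of exponential growth in this setting, such as those of
Guivarc'h \cite{G80} and Shur \cite{Shur}, require $\mu$ to be spread out and impose
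further hypotheses. On the other hand, the analogous statement for \emph{discrete}
amenable groups holds without any growth condition. It is due to Avez \cite{Avez}, and
was extended to non-symmetric walks by Dougall and Sharp \cite{DS}.

We show that the answer is negative, even for finitely supported walks. Let $G_0$ be the
group of affine maps of $\R^4$ of the form
\[
v\mapsto \operatorname{diag}(e^{3s},e^{-s},e^{t-s},e^{-t-s})\,v+x,
\qquad (s,t)\in\R^2,\quad x=(x_0,x_1,x_2,x_3)\in\R^4 .
\]
It is connected, metabelian and unimodular, with Haar measure $ds\,dt\,dx$.

\begin{theorem}[Failure of the ratio limit theorem]\label{thm:main}
There is a symmetric, finitely supported, non-degenerate probability measure $\mu$ on
$G_0$, with $\mu(\{e\})>0$, such that the limit \eqref{eq:ratio} fails to exist for some
$f_1,f_2\in C_c^+(G_0)$. Moreover, there are no constants $c_n>0$ for which
$c_n\mu^{*n}$ converges vaguely to a non-zero Radon measure.
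\end{theorem}

This measure comes from a Baire category argument. Equidistribution already fails for
explicit measures.

\begin{theorem}[Failure of equidistribution]\label{thm:rational}
There are a symmetric non-degenerate probability measure $\mu$ on $G_0$, with
$\mu(\{e\})>0$ and supported on finitely many maps with rational coefficients, a compact
neighbourhood $V$ of $0\in\R^2$, and a constant $C$, with the following property. If
\[
K_R=\{(s,t)\in V,\ |x_1|\le R,\ |x_0|,|x_2|,|x_3|\le 1\},
\]
then, for every $R\ge2$,
\[
\limsup_{n\to\infty}\frac{\mu^{*n}(K_R)}{\mu^{*n}(K_1)}\le C(\log R)^6 .
\]
\end{theorem}

The corresponding ratio of Haar measures is $R$. Our last result shows that only walks
whose powers are all singular can behave in this way. By a \emph{character} we mean a
continuous homomorphism $G\to\R^{>0}$.

\begin{theorem}[Ratio limit theorem for spread-out walks]\label{thm:spread}
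Let $\mu$ be a non-degenerate spread-out probability measure on a connected unimodular
amenable Lie group $G$. Then $\int\chi\,d\mu$ attains its minimum over all characters at
some $\chi$, and for $f_1,f_2\in C_c^+(G)$ we have
\[
\lim_{n\to\infty}\frac{\mu^{*n}(f_1)}{\mu^{*n}(f_2)}
=\frac{\int f_1\chi^{-1}\,dg}{\int f_2\chi^{-1}\,dg}.
\]
\end{theorem}

No symmetry or moment condition is assumed here. For symmetric $\mu$ one can take
$\chi=1$.

The last of our three theorems uses the method of \cite{DS}. There, amenability gives a lower
bound for the probability of returning, so every much rarer event can be ignored for the
walk conditioned to return. Information about the whole loop is then transferred to its
first steps by moving the base point. For spread-out walks this method carries over
directly, and gives Theorem \ref{thm:spread}. For finitely supported walks, moving the
base point conjugates the target set. This distortion appears in the estimates for our
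counterexamples.

Their mechanism is as follows. A walk on $G_0$ can return by staying in a F{\o}lner set.
It can also climb to a height $s\approx n^{1/3}$ and spend its time there. At that
height three coordinates are contracted. The fourth is expanded, but for rational
parameters its increments lie in a coarse lattice and may cancel exactly. We arrange for
the second strategy to be much cheaper, so that the conditioned walk leaves at once and
$x_1$ is never randomised. The competition between the strategies is of the kind studied
by Donsker and Varadhan \cite{DV}, and the exact cancellation is familiar from
Erd\H{o}s's singular Bernoulli convolutions \cite{Erdos}. Perturbing the parameters
destroys the second strategy at late times, which produces the oscillation in Theorem
\ref{thm:main}.

\begin{remark}
We do not determine which solvable groups admit such examples. In particular, our
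construction says nothing about the three-dimensional group Sol.
\end{remark}

The paper is arranged as follows. Section \ref{sec:esseen} recalls Esseen's inequality
and two other standard facts. Theorem \ref{thm:spread} is proved in Section
\ref{sec:spread}. In Section \ref{sec:family} we introduce a family of walks on $G_0$.
Its rational members are analysed in Section \ref{sec:rational}, giving Theorem
\ref{thm:rational}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:generic}.

\section{Results of Esseen and standard estimates}\label{sec:esseen}

Put $K(\omega)=(\sin\omega/\omega)^2$. Let $X$ be a real random variable whose
characteristic function $W$ is non-negative. For $r>0$, define
\[
J(r)=\int_\R K(r\omega)W(\omega)\,d\omega
=\frac{\pi}{r}\,\E\Big(1-\frac{|X|}{2r}\Big)_+ .
\]

\begin{lemma}[Esseen \cite{Esseen}]\label{lem:esseen}
With absolute implied constants,
\[
J(r)\asymp\int_{|\omega|\le1/r}W(\omega)\,d\omega
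\asymp\frac{\P(|X|\le r)}{r}\asymp\frac{\sup_a\P(|X-a|\le r)}{r}.
\]
\end{lemma}

Indeed, Esseen's inequality bounds the last quantity by the second, and the other
comparisons follow from the formula for $J$. We shall use the following consequences
freely. If $r\le r'$ then
\begin{equation}\label{eq:doubling}
cJ(r')\le J(r)\le C(r'/r)J(r').
\end{equation}
If $|X|\le R$ and $r\le R$ then $J(r)\ge c/R$. Also, by Fourier inversion, no atom of
$X$ is larger than the atom at $0$.

Next, let $T$ be a self-adjoint operator with $0\le T\le1$. By the spectral theorem,
$n\mapsto\langle u,T^nu\rangle$ is log-convex, and
\begin{equation}\label{eq:CS}
|\langle u,T^nv\rangle|^2\le\langle u,T^nu\rangle\langle v,T^nv\rangle .
\end{equation}

Finally, consider the walk on $\Z^2$ that moves to each neighbour with probability
$\epsilon\le1/8$ and otherwise stays put. Using the first Dirichlet eigenfunction of a
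square, one has absolute constants such that, for $w\ge1$,
\begin{equation}\label{eq:confine}
\P(\text{the walk stays in $[-w,w]^2$ for $n$ steps and ends at $0$})
\ge cw^{-2}e^{-C\epsilon n/w^2}.
\end{equation}

\section{Proof of Theorem \ref{thm:spread}}\label{sec:spread}

In this section $G$ and $\mu$ are as in Theorem \ref{thm:spread}.

\begin{lemma}\label{lem:minor}
Given a compact set, every sufficiently high power of $\mu$ dominates a positive
multiple of Haar measure on it.
\end{lemma}

\begin{proof}
Some power of $\mu$ dominates a non-zero bounded density of compact support, whose
convolution square is continuous. So some power dominates a multiple of Haar measure on
a non-empty open set $O$. By non-degeneracy, some power charges $O^{-1}$. Hence some
$\mu^{*k}$ dominates a multiple of Haar measure near $e$. As $G$ is connected, the claim
follows for large multiples of $k$. For the other residues $r$, enlarge the compact set
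and convolve with $\mu^{*r}$.
\end{proof}

Let $U,U'$ be non-empty, open and relatively compact. The lemma gives $k$ and $c>0$ such
that
\[
\mu^{*(n+n'+k)}(U)\ge c\,\mu^{*n}(U)\mu^{*n'}(U),\qquad
\mu^{*(n+k)}(U')\ge c\,\mu^{*n}(U).
\]
By Fekete's lemma, $\rho=\lim_n\mu^{*n}(U)^{1/n}$ exists, is positive, and does not
depend on $U$. We identify it using the averaging argument of Roblin \cite{Roblin}, in
the form given in \cite{DS}.

\begin{proposition}\label{prop:kesten}
We have $\rho=\min_\chi\int\chi\,d\mu$.
\end{proposition}

\begin{proof}
The logarithms of characters form a finite-dimensional vector space. On it,
$\int\chi\,d\mu$ is lower semicontinuous and, by non-degeneracy, tends to infinity at
infinity. So the minimum is attained. It is at least $\rho$, since
$\mu^{*n}(U)\le C(\int\chi\,d\mu)^n$.

Fix $\lambda>\rho$ and a probability density $\theta\in C_c^+(G)$. Set
\[
u=\sum_{n\ge0}\lambda^{-n}\mu^{*n}*\theta,\qquad v=\theta*u .
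\]
These functions are positive and continuous, and $\mu*u\le\lambda u$. By Lemma
\ref{lem:minor}, $\int_Su(x^{-1}g)\,dx\le C_Su(g)$ for each compact set $S$. Applying
this at $y^{-1}g$ for $y\in\operatorname{supp}\theta$, with a larger $S$, gives
$\int_Su(x^{-1}g)\,dx\le C_S'v(g)$. Since
$v(x^{-1}g)=\int\theta(x^{-1}y)u(y^{-1}g)\,dy$, the function
\[
F_x(g)=v(x^{-1}g)/v(g)
\]
is bounded, and $x\mapsto F_x$ is continuous in the uniform norm. It is bounded away
from zero, because $1/F_x(g)=F_{x^{-1}}(x^{-1}g)$.

Let $M$ be a left invariant mean on $L^\infty(G)$ and put $\chi(x)=\exp M(\log F_x)$.
The identity $F_{xy}(g)=F_y(x^{-1}g)F_x(g)$ shows that $\chi$ is a character. Jensen's
inequality gives $\chi(x)\le M(F_x)$. Choose $k$ and $\delta>0$ with
$\mu^{*k}\ge\delta\theta$. Then $\delta v\le\lambda^ku$, and so
$\delta\,\theta*\mu^{*n}*v\le\lambda^{n+k}v$. Divide by $v$, restrict
$\theta*\mu^{*n}$ to a compact set, apply $M$, and let the compact set increase to $G$.
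We obtain
\[
\delta\int\chi\theta\,dg\,\Big(\int\chi\,d\mu\Big)^n\le\lambda^{n+k}
\]
for all $n$. Thus $\int\chi\,d\mu\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Let $\chi$ be a minimiser. The probability measure $\rho^{-1}\chi\mu$ has powers
$\rho^{-n}\chi\mu^{*n}$. It therefore suffices to prove equidistribution when $\rho=1$.

Suppose that $f_1,f_2$ have integral one, and put $\theta_i(g)=f_i(g^{-1})$. By
unimodularity these are probability densities. By Lemma \ref{lem:minor} we can write
$\mu^{*k}=\delta\theta_1+\delta\theta_2+\nu$ with $\nu\ge0$. Given $n=k(j-1)+r$ with
$0\le r<k$, expand $\mu^{*r}*(\mu^{*k})^{*j}$ as a sum over words $w$ of length $j$ in
these three letters. Let $N_i(w)$ count the letters $\delta\theta_i$.

If $N_1(w)+N_2(w)>0$, then the term indexed by $w$ has a continuous density. Its value
$T(w)$ at $e$ is at most a constant times the mass of the term. By unimodularity, the
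density of $\sigma*\theta_i*\sigma'$ at $e$ is $(\sigma'*\sigma)(f_i)$. Moving the base
point to each letter $\delta\theta_i$ in turn therefore gives
\[
\sum_wN_i(w)T(w)=j\delta\,\mu^{*n}(f_i).
\]
The masses of the words form a multinomial law. So, for $\eta>0$, the words with
$N_1>(1+\eta)N_2$ have exponentially small total mass. It follows that
$\mu^{*n}(f_1)\le(1+\eta)\mu^{*n}(f_2)+Ce^{-cn}$. As $\rho=1$, the last term is
$o(\mu^{*n}(f_2))$. Exchanging $f_1$ and $f_2$ completes the proof.
\end{proof}

\section{A family of finitely supported walks}\label{sec:family}

Let $N$ be a large integer, to be fixed in Section \ref{sec:rational}. Put
\[
Q=6^N,\qquad\vartheta=\log2/\log Q,\qquad\epsilon=N^{-3/2}.
\]
We rescale $(s,t)$, and write the linear parts in $G_0$ as
$D_p=\operatorname{diag}(Q^{\alpha_i(p)})_{i=0}^3$, where $p=(s,t)$ and
\[
\alpha_0=3s,\qquad\alpha_1=-s,\qquad\alpha_2=t-s,\qquad\alpha_3=-t-s .
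\]
Let $\sigma$ be the law of $p=(s,t)$ when $s$ and $t$ are independent, $s$ takes each of
the values $\pm1,\pm\vartheta$ with probability $\epsilon$, $t$ takes each of them with
probability $1/8$, and both are otherwise zero.

A \emph{digit} is a random variable $\zeta=2(U-U')$, where $U,U'$ are independent and
uniform on $\{1,\dots,Q^2\}$. Its atoms are at most $Q^{-2}$, and its characteristic
function is $\psi(\omega)=(\sin(Q^2\omega)/(Q^2\sin\omega))^2$. Let $m\ge1$ and
$\beta\in[1,2]^m$. Let $z\in\Z^m$ be set to zero with probability $1/2$, and otherwise
be a vector of independent digits; in the latter case we call $z$ \emph{active}. Let
$\kappa_\beta$ be the law of the translation
$(\langle\beta,z\rangle,\zeta_1,\zeta_2,\zeta_3)$, where the $\zeta_i$ are further
independent digits. Regarding $\sigma$ as a measure on the maps $D_p$, we define
\[
\mu=\mu_\beta=\kappa_\beta*\sigma*\kappa_\beta .
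\]
This measure is symmetric, finitely supported and charges $e$. If $\beta$ is rational,
then so are all the coefficients. It is non-degenerate, because $\vartheta$ is
irrational, the support contains a non-zero translation along each axis, and conjugation
makes these translations arbitrarily short.

From now on, constants $c,C$ may depend on $N$, but not on $m$, $\beta$ or the integers
$A,B,L$ below. Constants $c_0,C_0$ are absolute. The meaning of ``$n$ large'' may depend
on all the parameters.

The linear parts of the walk follow a $\sigma$-walk $p_j=(s_j,t_j)$ with $p_0=0$. We
call $\lfloor s_j\rfloor$ the \emph{level} at time $j$. A path cannot skip a level.
Given a path $\gamma=(p_j)_{a\le j\le b}$, put
\[
X(\gamma)=\sum_{a<j\le b}(D_{p_{j-1}}u_j+D_{p_j}u_j'),
\]
where the $u_j,u_j'$ are independent with law $\kappa_\beta$. For the whole path, this
is the translation part of the walk. Given $\gamma$, the coordinates $X_i(\gamma)$ are
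independent. Their characteristic functions $W_i(\gamma;\cdot)$ take values in $[0,1]$
and are multiplicative under concatenation of paths. Let $J_i(\gamma;r)$ be as in
Section \ref{sec:esseen}, and let $W(\gamma;\omega)=\prod_iW_i(\gamma;\omega_i)$. We
omit $\gamma$ when it is the whole path.

Let $\Delta(s,t)=(1-|s|)_+(1-|t|)_+$. For $r\in(0,\infty)^4$, define
\[
f_r(p,x)=\Delta(p)\prod_{i=0}^3\frac{\pi}{r_i}\Big(1-\frac{|x_i|}{2r_i}\Big)_+ ,
\quad\text{so that}\quad
\mu^{*n}(f_r)=\E\Big[\Delta(p_n)\prod_{i=0}^3J_i(r_i)\Big].
\]
We refer to the quantity inside the expectation as the \emph{weight} of the path. For
integers $A,B\ge0$, we set
\[
a_n(A,B)=\mu^{*n}\big(f_{(Q^{3A},Q^B,1,1)}\big),\qquad a_n=a_n(0,0).
\]
The functions $f_r$ all have the same Haar integral. So equidistribution would give
$a_n(A,B)/a_n\to1$.

The next lemma allows us to move the base point of a loop. For non-negative
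$F,F'\in L^2(\R^4)$ and $v\in\R^2$, put
\[
b_n(F,F';v)=\E\Big[\Delta(p_n-v)\int_{\R^4}F(\omega)W(\omega)F'(D_{p_n}\omega)\,d\omega\Big],
\qquad b_n(F)=b_n(F,F;0).
\]

\begin{lemma}\label{lem:rebase}
\begin{enumerate}
\item[(i)] We have $b_n(F,F';v)^2\le b_n(F)\,b_n(F')$.
\item[(ii)] For each compact $V\subset\R^2$ and all $r$ and $n$,
\[
\mu^{*n}\{p\in V,\ |x_i|\le r_i\text{ for all }i\}\le C_V\,r_0r_1r_2r_3\,\mu^{*n}(f_r).
\]
\item[(iii)] If $a_n\ge e^{-\Lambda}$, then $a_{n-\tau}\le Ce^{\Lambda\tau/n}a_n$ for
$0\le\tau\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\det D_p=1$, the formula $U_pf(\omega,q)=f(D_p\omega,q+p)$ defines a unitary
representation of $\R^2$ on $L^2(\R^4\times\R^2)$. Let
$T=\hat\kappa_\beta\big(\sum_p\sigma(p)U_p\big)\hat\kappa_\beta$, where
$\hat\kappa_\beta(\omega)$ acts by multiplication. Both factors of $\sigma$ are
symmetric and have mass at least $1/2$ at zero, so $0\le T\le1$. With $S=[0,1]^2$,
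\[
b_n(F,F';v)=\langle F\otimes\one_S,\,T^n(F'\otimes\one_{S+v})\rangle .
\]
As $T$ commutes with translations in $q$, part (i) follows from \eqref{eq:CS}.

Let $F_r$ be the indicator of $\prod_i[-1/r_i,1/r_i]$. When $p_n$ lies in a fixed
compact set, Lemma \ref{lem:esseen} and \eqref{eq:doubling} give
$\int F_r(\omega)W(\omega)F_r(D_{p_n}\omega)\,d\omega\asymp\prod_iJ_i(r_i)$. In
particular $b_n(F_r)\asymp\mu^{*n}(f_r)$. For (ii), cover $V$ by finitely many sets
$\{\Delta(\cdot-v)\ge1/4\}$ and use (i). For (iii), take $r=(1,1,1,1)$ and use
$b_{n-\tau}\le b_0^{\tau/n}b_n^{1-\tau/n}$.
\end{proof}

The digits were chosen to make the following inequality exact.

\begin{lemma}\label{lem:digits}
Let $i\in\{1,2,3\}$ and let $\gamma$ be a path with endpoints $p,p'$, in either order.
Then
\[
K(Q^{\alpha_i(p)}\omega)\,W_i(\gamma;\omega)\le K(Q^{\alpha_i(p')}\omega).
\]
For a path of length $n\ge1$ from the origin, with $M_i=\max_j\alpha_i(p_j)$, we have
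\begin{equation}\label{eq:walls}
cn^{-1}Q^{-M_i}\le J_i(1)\le\pi Q^{-M_i}.
\end{equation}
\end{lemma}

\begin{proof}
In one step, $Q^{\alpha_i}$ is multiplied by a product $\varrho$ of at most two of the
numbers $Q^{\pm1},2^{\pm1}$. So $Q^2/\varrho$ is an integer. Since
$K(l\omega)\le K(\omega)$ for positive integers $l$, we get
$K(\omega)\psi(\omega)=K(Q^2\omega)\le K(\varrho\omega)$. The first claim follows by
induction. Applying it up to a time at which $M_i$ is attained gives the upper bound in
\eqref{eq:walls}. The lower bound holds because $|X_i|\le4Q^2nQ^{M_i}$.
\end{proof}

The coordinate $x_0$ obeys a weaker estimate.

\begin{lemma}\label{lem:barrier}
There is $c_0\in(0,1)$ such that the following hold for all integers $H\ge4$.
\begin{enumerate}
\item[(i)] If $\gamma$ visits both $\{s\le1\}$ and $\{s\ge H\}$, then the set where
$W_0(\gamma;\cdot)>e^{-c_0H}$ has measure at most $Q^{-c_0H}$ in each unit interval.
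\item[(ii)] For all $\tau\ge0$, $\P(\max_{j\le\tau}|t_j|\le3H)\le Ce^{-c_0\tau/H^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is standard, since the steps of $t$ are centred, bounded by $1$ and have
variance at least $1/4$.

For (i), let $l=\lfloor H/2\rfloor$. For $1\le j\le l$, choose a point of $\gamma$ at
level $2j$, and let $r_j$ be the value of $\beta_1Q^{3s}$ there. Then
$r_{j+1}\ge Q^3r_j$. Put
\[
S_j=\{\omega:\operatorname{dist}(r_j\omega,\pi\Z)\le3Q^{-2}\}.
\]
Outside $S_j$, the chosen point contributes a factor of at most
$(1+\psi(r_j\omega))/2\le3/4$ to $W_0$. The set $S_j$ is a union of intervals of length
$6/(Q^2r_j)$, with period $\pi/r_j$. An interval $I$ of length at least $\pi/r_j$ meets
components of $S_j$ of total length at most $6Q^{-2}|I|$. This applies to unit intervals
and to components of $S_{j'}$ for $j'<j$. Hence the points of a unit interval that lie
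in at least $l/2$ of the sets $S_j$ have measure at most
$2^l(6Q^{-2})^{l/2}\le Q^{-l/2}$. At all other points, $W_0\le(3/4)^{l/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:rational}}\label{sec:rational}

Throughout this section $\beta$ is rational. Our goal is the following estimate, whose
uniformity in $\beta$ will be needed in Section \ref{sec:generic}.

\begin{proposition}\label{prop:rational}
If $N$ is sufficiently large, then for all $m$, all rational $\beta\in[1,2]^m$ and all
$A,B\ge0$,
\[
\limsup_{n\to\infty}\frac{a_n(A,B)}{a_n}\le C(A+B+1)^6\,Q^{-A-B}.
\]
\end{proposition}

Rationality is used only in the next lemma.

\begin{lemma}\label{lem:lower}
For large $n$ we have $a_n\ge e^{-\Lambda}$, where $\Lambda=C_0N^{1/6}n^{1/3}$.
\end{lemma}

\begin{proof}
Put $h=\lceil n^{1/3}\rceil$ and $w=\lceil N^{-5/6}n^{1/3}\rceil$, so that $w\le h/4$.
Require the first $h$ steps to be $(1,0)$ and the last $h$ steps to be $(-1,0)$, with no
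active vector among them. This has probability at least $(\epsilon/8)^{2h}$. In between,
require that $s=h+a+b\vartheta$ with integers $|a|,|b|\le w$, that $|t|\le h/2$, and
that the path returns to $(h,0)$. By \eqref{eq:confine}, this has probability at least
$n^{-2}\exp(-O(\epsilon n/w^2+n/h^2))$.

Let $q$ be a common denominator for $\beta$. Given these requirements, $X_0$ lies in
$q^{-1}Q^{3h}(2Q)^{-3w}\Z$ and is at most $8mnQ^{3h+2}(2Q)^{3w}$ in absolute value. So
it takes $e^{O(Nw)}$ values, of which zero is the most likely. Also
$\alpha_1,\alpha_2,\alpha_3\le0$ along the path, so $J_i(1)\ge c/n$ for $i\ge1$, by
\eqref{eq:walls}. Altogether,
\[
-\log a_n=O\big(h\log(8/\epsilon)+\epsilon n/w^2+n/h^2+Nw\big)=O(N^{1/6}n^{1/3}),
\]
with absolute implied constants once $n$ is large.
\end{proof}

Put $H=\lfloor N^{-1/2}n^{1/3}\rfloor$. Then $\Lambda H^2/n\le C_0N^{-5/6}$, while
$H\log Q\ge N^{1/2}n^{1/3}$ for large $n$. We now fix $N$ so that, for large $n$,
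\begin{equation}\label{eq:N}
\frac{\Lambda}{n}\le\frac{c_0}{2H^2},\qquad Q^{-c_0H}\le e^{-2\Lambda},\qquad
H^3\le\frac n4 .
\end{equation}
In particular, contributions of size $n^CQ^{-c_0H}$ are $o(a_n)$ and may be discarded.

We call a point $(s,t)$ \emph{low} if $Q^s\le n^2$. The first step is to show that the
conditioned walk is low only near its two ends.

\begin{lemma}\label{lem:middle}
The paths that are low at some time in $[H^3,n-H^3]$ contribute $o(a_n)$ to $a_n(A,B)$.
\end{lemma}

\begin{proof}
By \eqref{eq:doubling} we may take $A=B=0$. Let $\varphi(\omega)$ be the characteristic
function of $\langle\beta,z\rangle$ at $\omega_0$, multiplied by
$\one\{|\omega_1|,|\omega_2|,|\omega_3|\le1\}$. For each $\omega\in\R^4$, define an
operator on $\ell^2((\Z+\vartheta\Z)^2)$ by
\[
T_\omega(p,p')=\varphi(D_p\omega)\,\sigma(p'-p)\,\varphi(D_{p'}\omega).
\]
Then $0\le T_\omega\le1$. If $q_j(\omega)=T_\omega^j(0,0)$, then
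$T_\omega^j(p,p)=q_j(D_p\omega)$. Along a path from the origin, the factors $\varphi$
multiply to
\[
W_0(\omega_0)\prod_{i=1}^3\one\{|\omega_i|\le Q^{-M_i}\}.
\]
So \eqref{eq:doubling} and \eqref{eq:walls} give, for $R\ge1$ and $1\le j\le n$,
\begin{equation}\label{eq:q}
\int_{|\omega_0|\le R}q_j(\omega)\,d\omega\le CRn^3a_j .
\end{equation}
They also show that the contribution in question is at most a constant times the sum of
the terms
\[
I=\int_{|\omega_0|\le1}T_\omega^\tau(0,p)\,T_\omega^{n-\tau}(p,p')\,d\omega,
\]
where $H^3\le\tau\le n-H^3$, $p$ is low, $p'\in[-1,1]^2$, and both points are reachable
in $n$ steps. The number of terms is polynomial in $n$.

By \eqref{eq:CS}, the square of the integrand is at most
\[
q_\tau(D_p\omega)q_{n-\tau}(D_p\omega)\cdot q_\tau(\omega)q_{n-\tau}(D_{p'}\omega).
\]
Log-convexity gives $q_\tau q_{n-\tau}\le q_{H^3}q_{n-H^3}$, and also
\[
q_\tau(\omega)q_{n-\tau}(D_{p'}\omega)
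\le q_n(\omega)^{\tau/n}q_n(D_{p'}\omega)^{1-\tau/n}
\le q_n(\omega)+q_n(D_{p'}\omega).
\]
Apply the Cauchy--Schwarz inequality in $\omega$ and change variables. Since $p$ is low,
\eqref{eq:q} gives
\begin{equation}\label{eq:I}
I^2\le Cn^3a_n\int_{|\omega_0|\le n^6}q_{H^3}(\omega)\,q_{n-H^3}(\omega)\,d\omega .
\end{equation}

A path from the origin either has $|t|\le2H$ throughout, or reaches $\{s\ge H\}$, or has
$\max(M_2,M_3)>H$. By Lemma \ref{lem:barrier}, we therefore have
$q_{H^3}(\omega)\le Ce^{-c_0H}+E(\omega)$, where $E\ge0$ and
$\int_{|\omega_0|\le n^6}E\le Cn^6Q^{-c_0H}$. Using $q_{n-H^3}\le1$, \eqref{eq:q}, Lemma
\ref{lem:rebase}(iii) and \eqref{eq:N}, the integral in \eqref{eq:I} is at most
\[
Cn^9e^{-c_0H}e^{\Lambda H^3/n}a_n+Cn^6e^{-2\Lambda}
\le Cn^9(e^{-c_0H/2}+e^{-\Lambda})\,a_n .
\]
Thus $I\le\exp(-cn^{1/3})a_n$ for large $n$, which suffices.
\end{proof}

We now cut off the two ends of the path and move the base point to level $A$. The piece
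that remains stays above its new base point, so its $x_1$-coordinate is automatically
small. This accounts for the factor $Q^{-A-B}$.

\begin{proof}[Proof of Proposition \ref{prop:rational}]
Put $L=A+B+1$. By Lemma \ref{lem:middle}, we need only consider paths with
$\Delta(p_n)>0$ that are not low during $[H^3,n-H^3]$.

\smallskip\noindent\emph{Step 1: cutting the path.}
Call a level $\ell>A$ \emph{crowded} if $Q^{\ell+1}\le n^2$ and the path visits it more
than $(L+\ell)^4$ times during $[0,n/2]$. Let $\ell$ be the highest crowded level, or
$\ell=A$ if there is none. Let $\tau$ be the time of the last visit to level $\ell$ in
$[0,n/2]$. For large $n$ this exists, $\tau\le H^3$, and the level exceeds $\ell$ during
$(\tau,n/2]$. Define $\ell'$ and $\tau'$ in the same way for the path $(p_{n-j})_j$.
Cutting at times $\tau$ and $n-\tau'$ gives three pieces $\gamma_1,\gamma,\gamma_2$.

On the middle piece, the choice of $\ell$ and $\ell'$ gives
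\[
\sum_{\tau\le j\le n-\tau'}Q^{-s_j}\le2\sum_{k\ge A}(L+k)^4Q^{-k}+\frac{2Q}{n}
\le CL^4Q^{-A}.
\]
Hence $|X_1(\gamma)|\le CL^4Q^{-A}$, and so
\begin{equation}\label{eq:insert}
1\le CL^4Q^{-A}\int_{|\omega_1|\le Q^A}W_1(\gamma;\omega_1)\,d\omega_1 .
\end{equation}

\smallskip\noindent\emph{Step 2: bounding the weight.}
Put $\bar\gamma_1=\gamma_1$ and $\bar\gamma_2=(p_{n-j}-p_n)_{0\le j\le\tau'}$. For a
path $\bar\gamma=(\bar s_j,\bar t_j)_j$ from the origin, define
\[
g(\bar\gamma)=Q^{-(-\min_j\bar s_j-B)_+/2},\qquad
h(\bar\gamma)=e^{-c_0H}+\one\{\max_j|\bar t_j|\le3H\}.
\]
We bound the four factors $J_i$ in turn.

By \eqref{eq:doubling} and \eqref{eq:walls},
\[
J_1(Q^B)\le C\min(Q^{-B},Q^{-M_1})\le CQ^{-B}g(\bar\gamma_1)g(\bar\gamma_2).
\]
For $i=2,3$, by \eqref{eq:doubling}, inserting the factor $K(Q^{\alpha_i(p_n)}\omega)$
into the integral defining $J_i(1)$ changes it by a bounded factor. Lemma
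\ref{lem:digits}, applied to both end pieces, then gives
\[
J_i(1)\le C\int K(Q^{\alpha_i(p_\tau)}\omega_i)\,W_i(\gamma;\omega_i)\,
K(Q^{\alpha_i(p_{n-\tau'})}\omega_i)\,d\omega_i .
\]
If an end piece visits $\{|t|>2H\}$ without reaching $\{s\ge H\}$, then
$\max(M_2,M_3)>H$. The weight is then at most $CQ^{-H}$, and we discard the path. For
the other paths, Lemma \ref{lem:barrier}(i) gives
\[
J_0(Q^{3A})\le C\,h(\bar\gamma_1)h(\bar\gamma_2)
\int_{|\omega_0|\le Q^{-3A}}W_0(\gamma;\omega_0)\,d\omega_0+CQ^{-c_0H},
\]
and we discard the last term too.

Multiply these bounds together with \eqref{eq:insert}, and put
\[
F_\ell(\omega)=\one\{|\omega_0|\le Q^{3(\ell+1-A)},\ |\omega_1|\le1\}\,
K(\omega_2)K(\omega_3).
\]
The points $p_\tau$ and $p_{n-\tau'}$ have levels $\ell,\ell'\ge A$. So what remains of
the weight is at most
\begin{equation}\label{eq:weight}
CL^4Q^{-A-B}\,(gh)(\bar\gamma_1)\,(gh)(\bar\gamma_2)\,\Delta(p_n)
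\int_{\R^4}F_\ell(D_{p_\tau}\omega)\,W(\gamma;\omega)\,
F_{\ell'}(D_{p_{n-\tau'}}\omega)\,d\omega .
\end{equation}

\smallskip\noindent\emph{Step 3: averaging over the middle piece.}
Let $\mathcal C(\ell,\tau)$ be the set of paths of length $\tau$ from the origin that
end in $\{|s-\ell|\le2\}$ and, if $\ell>A$, visit this strip more than $(L+\ell)^4$
times. Then $\bar\gamma_1\in\mathcal C(\ell,\tau)$ and
$\bar\gamma_2\in\mathcal C(\ell',\tau')$.

Fix $\ell,\tau,\ell',\tau'$, and drop all conditions on the path other than these two.
The increments of the three pieces are then independent. Condition on those of the end
pieces, and substitute $D_{p_\tau}\omega$ for $\omega$, which preserves Lebesgue
measure. The last two factors of \eqref{eq:weight} then have expectation
$b_{n-\tau-\tau'}(F_\ell,F_{\ell'};v)$ for some $v$. By \eqref{eq:doubling},
$b_j(F_\ell)\le CQ^{3(\ell-A)}a_j$. So parts (i) and (iii) of Lemma \ref{lem:rebase}
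give
\begin{equation}\label{eq:Sigma}
a_n(A,B)\le\big(CL^4Q^{-A-B}\,\Sigma^2+o(1)\big)a_n,
\end{equation}
where
\[
\Sigma=\sum_{\ell\ge A}Q^{3(\ell-A)/2}\sum_{\tau\le H^3}e^{\Lambda\tau/n}\,
\E\big[gh\,\one_{\mathcal C(\ell,\tau)}\big].
\]

\smallskip\noindent\emph{Step 4: averaging over the end pieces.}
The function $h$ depends only on $t$, while $g$ and $\mathcal C(\ell,\tau)$ depend only
on $s$. By Lemma \ref{lem:barrier}(ii) and \eqref{eq:N}, we have
$e^{\Lambda\tau/n}\,\E h\le C$ for $\tau\le H^3$. Let $\mathcal N_{\ell,k}$ be the
number of visits of $(s_j)$ to $[\ell-2,\ell+2]$ before it first goes below $-B-k-1$.
Summing over $\tau$, we get
\[
\Sigma\le C\sum_{k\ge0}Q^{-k/2}\Big(\E\mathcal N_{A,k}
+\sum_{\ell>A}Q^{3\ell/2}\,
\E\big[\mathcal N_{\ell,k}\one\{\mathcal N_{\ell,k}>(L+\ell)^4\}\big]\Big).
\]
Write $u=L+\ell$. After each visit, the walk makes six steps $-1$ with probability
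$\epsilon^6$. By the gambler's ruin estimate, it then passes below $-B-k-1$ before
returning with probability at least $c/(u+k)$. Therefore
$\P(\mathcal N_{\ell,k}>y)\le Ce^{-cy/(u+k)}$.

The terms $\E\mathcal N_{A,k}$ thus contribute at most $CL$. For $\ell>A$, we split the
sum at $k=u^2$ and find
\[
\sum_{k\ge0}Q^{-k/2}\,\E\big[\mathcal N_{\ell,k}\one\{\mathcal N_{\ell,k}>u^4\}\big]
\le C\sum_{k\ge0}Q^{-k/2}(u+k)e^{-cu^4/(u+k)}\le Ce^{-cu^2}.
\]
This is summable against $Q^{3\ell/2}$, uniformly in $L$. Hence $\Sigma\le CL$, and
\eqref{eq:Sigma} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Take $m=1$ and $\beta=1$, and let $V=[-1,1]^2$ in the rescaled coordinates. Lemma
\ref{lem:esseen} gives $a_n\le C\mu^{*n}(K_1)$. Choose $B$ with $Q^{B-1}<R\le Q^B$. By
Lemma \ref{lem:rebase}(ii), $\mu^{*n}(K_R)\le CQ^Ba_n(0,B)$. Now apply Proposition
\ref{prop:rational}.
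\end{proof}

\section{Generic parameters and proof of Theorem \ref{thm:main}}\label{sec:generic}

We now let $\beta$ vary. We have $X_0=\langle\beta,Z\rangle$, where $Z\in\R^m$ is the
sum of the vectors $z$, each multiplied by the corresponding factor $Q^{3s_j}$. The
joint law of the path, $Z$, $X_1$, $X_2$ and $X_3$ does not depend on $\beta$.

We shall use the following observation twice. Let $\zeta_1,\dots,\zeta_l$ be independent
digits and suppose that $r_{j+1}\ge Q^3r_j>0$. Distinct strings of digits give sums
$\sum_jr_j\zeta_j$ that differ by at least $r_1$. So, for every interval $I$ of length
less than $r_1$,
\begin{equation}\label{eq:separate}
\P\Big(\sum_jr_j\zeta_j\in I\Big)\le Q^{-2l}.
\end{equation}

The first lemma says that it is expensive for all the coordinates of $Z$ to cancel at
once.

\begin{lemma}\label{lem:closed}
Let $m$ be sufficiently large. Then, for all $L,R\ge1$ and all large $n$,
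\[
\P\big(\min_{j\le n}s_j>-L,\ \|Z\|_\infty\le R\big)\le\tfrac12\inf_{\beta\in[1,2]^m}a_n .
\]
\end{lemma}

\begin{proof}
Put $u=n^{1/3}$. On a closed path with $|s|,|t|\le u$, we have $|X_i|\le CmnQ^{3u}$ for
all $i$. So \eqref{eq:confine} gives $a_n\ge e^{-Cu}$ for large $n$, uniformly in
$\beta$. It therefore suffices to bound the probability by $C\exp(-cm^{1/4}u)$.

Choose $\ell_0\ge1$ with $Q^{3\ell_0}>2R$. Condition on the path, and let $V_\ell$ be
the number of visits to level $\ell$. Fix a parity. At each level $\ell\ge\ell_0$ of
that parity, select one active vector if there is one; there is none with probability at
most $2^{-V_\ell}$. Condition on all the other vectors, and apply \eqref{eq:separate} to
each of the $m$ coordinates. This gives
\[
\P(\|Z\|_\infty\le R\mid\text{path})\le\prod_\ell(2^{-V_\ell}+2^{-m}),
\]
where the product is over the visited levels $\ell\ge\ell_0$ of the chosen parity. Each
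factor is at most $3/4$, and is at most $2^{1-m}$ if $V_\ell\ge m$. So the required
bound holds for paths that rise above $m^{1/4}u$, and for paths with at least
$m^{-3/4}u$ levels $\ell\ge\ell_0$ for which $V_\ell\ge m$.

Put $w=2m^{-3/4}u$. For each remaining path, and large $n$, there is a set $S$ of at
most $w$ levels in $[-L,m^{1/4}u]$ such that the path spends at most $2m^{5/4}u$ steps
outside $S$. There are at most $4^{m^{1/4}u}$ possible sets $S$. Fix one, and divide
time into blocks of length $\lceil Cw^2\rceil$. If $C$ is large then, given the past,
the walk visits more than $w$ levels during a block with probability at least $1/2$, and
so visits a level outside $S$. There are at least $cm^{3/2}u$ blocks. For large $m$,
Hoeffding's inequality shows that the probability of at most $2m^{5/4}u$ such visits is
at most $\exp(-cm^{3/2}u)$. Summing over $S$ completes the proof.
\end{proof}

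Fix $m$ as in the lemma. For $L\ge1$, consider the continuous function
\[
R_n(\beta)=\frac{a_n(L,0)+a_n(0,L)}{a_n},\qquad\beta\in[1,2]^m .
\]

\begin{proposition}\label{prop:generic}
There is $c>0$ such that the following holds. For each $L\ge1$, each cube
$I\subset[1,2]^m$ with non-empty interior, and all large $n$, some $\beta\in I$
satisfies $R_n(\beta)\ge cQ^{-L/2}$.
\end{proposition}

\begin{proof}
Choose $\beta$ uniformly from $I$, and denote averages over $\beta$ by a bar. Put
$r=Q^{3L}$ and $R=2r/\delta$, where $\delta$ is the side of $I$. We divide
\[
\overline{a_n}=\pi^4\,\E\Big[\Delta(p_n)\prod_{i=0}^3(1-|X_i|/2)_+\Big]
\]
into three parts.

First consider paths that reach $\{s\le-L\}$. For each integer $1\le j\le L/4$, select
one digit of $X_1$ at a point where $-s\in[4j,4j+1)$. Let $Y$ be the contribution of
these digits to $X_1$. Then $|Y|\le CQ^L$. By \eqref{eq:separate}, conditionally on the
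path,
\[
\P(|X_1|\le2)\le CQ^{-L/2}\,\P(|X_1-Y|\le CQ^L+2)\le CQ^{-L/2}\,\P(|X_1|\le2CQ^L+2).
\]
Thus $J_1(1)\le CQ^{L/2}J_1(Q^L)$. These paths contribute at most
$CQ^{L/2}\,\overline{a_n(0,L)}$.

Next suppose that $\|Z\|_\infty>R$. Condition on everything except the coordinate of
$\beta$ at which $Z$ is largest in absolute value. Then $X_0$ is uniform on an interval
of length at least $2r$. If this interval meets $[-2,2]$, then its intersection with
$[-r,r]$ has length at least $r/2$. So, conditionally,
\[
\E(1-|X_0|/2)_+\le8r^{-1}\,\E\big(1-|X_0|/(2r)\big)_+ .
\]
This part contributes at most $8\,\overline{a_n(L,0)}$.

What is left lies in the event of Lemma \ref{lem:closed}. The proof of that lemma shows
that its probability is $o(\inf_\beta a_n)$, so it contributes at most
$\overline{a_n}/2$ for large $n$. We conclude that
\[
\overline{a_n}\le CQ^{L/2}\big(\overline{a_n(L,0)}+\overline{a_n(0,L)}\big),
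\]
and the same inequality must hold for some $\beta\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C$ and $c$ be the constants in Propositions \ref{prop:rational} and
\ref{prop:generic}. Fix $L$ so large that
\[
2C(L+1)^6Q^{-L}<\eta:=cQ^{-L/2}/3 .
\]
For every $k$, the sets
\[
\bigcup_{n\ge k}\{\beta:R_n(\beta)<\eta\}\qquad\text{and}\qquad
\bigcup_{n\ge k}\{\beta:R_n(\beta)>2\eta\}
\]
are open in $[1,2]^m$. The first contains every rational point, by Proposition
\ref{prop:rational}. The second is dense, by Proposition \ref{prop:generic}. By Baire's
theorem, some $\beta$ lies in all of these sets, and then $R_n(\beta)$ does not
converge. So the limit \eqref{eq:ratio} fails to exist for $\mu=\mu_\beta$, with
\[
f_1=f_{(Q^{3L},1,1,1)}+f_{(1,Q^L,1,1)},\qquad f_2=f_{(1,1,1,1)} .
\]

Finally, suppose that $c_n\mu^{*n}$ converges vaguely to a non-zero Radon measure $\nu$.
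By Lemma \ref{lem:rebase}(ii) and \eqref{eq:doubling}, each compact set $S\subset G_0$
satisfies $\mu^{*n}(S)\le C_S\,\mu^{*n}(f_2)$ for all $n$. Hence $\nu(f_2)>0$. But then
$R_n(\beta)\to\nu(f_1)/\nu(f_2)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} V. I. Arnold and A. L. Krylov, Uniform distribution of points on a sphere
and certain ergodic properties of solutions of linear ordinary differential equations in
a complex domain, \emph{Dokl. Akad. Nauk SSSR} 148 (1963).

\bibitem{Avez} A. Avez, Limite de quotients pour des marches al\'eatoires sur des
groupes, \emph{C. R. Acad. Sci. Paris S\'er. A} 276 (1973).

\bibitem{BB} T. B\'enard and E. Breuillard, Local limit theorems for random walks on
nilpotent Lie groups, arXiv:2304.14551.

\bibitem{Breuillard} E. Breuillard, Random walks on Lie groups, survey notes.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On the number of distinct sites
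visited by a random walk, \emph{Comm. Pure Appl. Math.} 32 (1979).

\bibitem{DS} R. Dougall and R. Sharp, A non-symmetric Kesten criterion and ratio limit
theorem for random walks on amenable groups, arXiv preprint, 2023.

\bibitem{DH} R. Drogin and F. Hern\'andez, Local limit theorems for random isometries of
the plane, arXiv:2601.16295.

\bibitem{Erdos} P. Erd\H{o}s, On a family of symmetric Bernoulli convolutions,
\emph{Amer. J. Math.} 61 (1939).

\bibitem{Esseen} C. G. Esseen, On the concentration function of a sum of independent
random variables, \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 9 (1968).

\bibitem{G76} Y. Guivarc'h, \'Equir\'epartition dans les espaces homog\`enes, in
\emph{Th\'eorie ergodique}, Lecture Notes in Math. 532, Springer, 1976.

\bibitem{G80} Y. Guivarc'h, Th\'eor\`emes quotients pour les marches al\'eatoires,
\emph{Ast\'erisque} 74 (1980).

\bibitem{Hough} R. Hough, The local limit theorem on nilpotent Lie groups,
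arXiv:1801.02530.

\bibitem{KI} Y. Kawada and K. It\^o, On the probability distribution on a compact group
I, \emph{Proc. Phys.-Math. Soc. Japan} 22 (1940).

\bibitem{Kazhdan} D. A. Kazhdan, Uniform distribution on a plane, \emph{Trudy Moskov.
Mat. Obshch.} 14 (1965).

\bibitem{LePage} \'E. Le Page, Th\'eor\`emes quotients pour certaines marches
al\'eatoires, \emph{C. R. Acad. Sci. Paris S\'er. A} 279 (1974).

\bibitem{LPP} \'E. Le Page and M. Peign\'e, A local limit theorem on the semi-direct
product of $\R^{*+}$ and $\R^d$, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33
(1997).

\bibitem{Roblin} T. Roblin, Un th\'eor\`eme de Fatou pour les densit\'es conformes avec
applications aux rev\^etements galoisiens en courbure n\'egative, \emph{Israel J. Math.}
147 (2005).

\bibitem{Shur} M. G. Shur, Strong ratio limit theorems associated with random walks,
arXiv:1511.02811.

\bibitem{Stone} C. Stone, Ratio limit theorems for random walks on groups, \emph{Trans.
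Amer. Math. Soc.} 125 (1966).

\bibitem{Varju} P. P. Varj\'u, Random walks in Euclidean space, \emph{Ann. of Math.} 181
(2015).

\end{thebibliography}

\end{document}
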